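\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\p}[1]{\mathtt{#1}}
\newcommand{\Goal}{\p{Goal}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Qry}{\mathfrak{Q}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\req}{\mathrm{req}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\view}{\mathrm{view}}

\title{Separating the Standard Chase from the Datalog-First Chase}
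\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existential rules with a terminating chase express exactly the decidable homomorphism-closed queries. This holds whether termination is required for all orders of rule applications or only for those that give priority to Datalog rules. Kr\"otzsch, Marx, and Rudolph conjectured that the Datalog-first chase is nevertheless more efficient. We prove this conjecture without complexity-theoretic assumptions. A query of Dawar and Kreutzer has a polynomial Datalog-first chase, but \emph{every} rule set that expresses it has standard chase sequences of length $n^{(\log n)^{\delta}}$ for some $\delta>0$. The bound is tight: for rule heads with $h$ atoms, the best achievable $\delta$ is $\Theta(1/h)$. In particular, every rule set for this query can be sped up superpolynomially.
\end{abstract}

\section{Introduction}

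Reasoning with \emph{existential rules} commonly relies on the \emph{chase} \cite{BV84}, which adds consequences to a database until all rules are satisfied. The \emph{standard chase} \cite{FKMP05} applies a rule only if its head is not yet satisfied, so its behaviour depends on the order of rule applications. One may leave this order open, or follow the \emph{Datalog-first} strategy, which introduces new elements only when no rule without existential quantifiers is applicable. The \emph{core chase} \cite{DNR08} applies rules in parallel and removes all redundancy after each round.

The expressive power of these variants is well understood. Rule sets with a terminating \emph{Skolem} chase express only Datalog queries \cite{Mar09,ZZY15}. Kr\"otzsch, Marx, and Rudolph \cite{KMR19} showed that the standard chase goes further. Bourgaux, Carral, Kr\"otzsch, Rudolph, and Thomazo \cite{BCKRT21} then proved that it captures all decidable homomorphism-closed queries, even when it has to terminate for every fair order. Neither a strategy nor the computation of cores can therefore add expressivity.

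This leaves the question of cost. Kr\"otzsch et al.\ conjectured that the Datalog-first chase is computationally more efficient than the standard chase, and Bourgaux et al.\ close their paper by asking how the variants differ in complexity. The known techniques for becoming independent of the order enumerate sets of database elements or facts, and take at least exponential time. Recent termination criteria that go beyond Datalog assume the Datalog-first strategy \cite{HK24}. We address the following question:

\smallskip
\noindent\emph{Can every query with a polynomial Datalog-first chase be expressed by rules whose chase is polynomial for every order of rule applications?}
\smallskip

The effect of the order on the termination of a \emph{given} rule set has been studied in detail \cite{CLMT22,CGLT25}. A negative answer to our question requires a different kind of argument, since it must cover all rule sets for a query, with arbitrary auxiliary predicates.

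We study the query of Dawar and Kreutzer \cite{DK08}, which asks whether a directed graph has a cycle or a source-to-target walk of length $2^{2^{j^2}}$ for some $j$. It is homomorphism-closed and decidable in polynomial time, but not expressible in Datalog. It is also the example with which Kr\"otzsch et al.\ show that a polynomial Datalog-first chase goes beyond Datalog. For databases with $n$ elements, we show the following:

\smallskip
\noindent\emph{For rule sets with at most $h$ atoms per head that express the Dawar--Kreutzer query, the best possible worst-case length of the standard chase is $n^{(\log n)^{\Theta(1/h)}}$.}
\smallskip

The lower bound (Theorem~\ref{thm:lower}) proves the conjecture. It also separates the standard chase from the core chase, which is polynomial for this query (Theorem~\ref{thm:df}). The upper bound (Theorem~\ref{thm:upper}) shows that the penalty is far below exponential. Together, the bounds imply that the query has no optimal rule set, and that head size is a computational resource for the standard chase.

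Our proofs adapt several earlier ideas. The upper bound combines a variant of the emergency brake of \cite{KMR19,BCKRT21} with shortcuts of low treewidth and few hops, as studied for tree metrics in \cite{FL22,LMST25}. The lower bound uses orbit-finite structures over the rational order \cite{BKL14}, and a finite quotient obtained by truncating terms in the manner of Rosati \cite{Ros11} and B\'ar\'any, Gottlob, and Otto \cite{BGO14}. Its main new ingredient is a simulation of the chase on an infinite acyclic database by the standard chase on a small cyclic one.

\section{Preliminaries}

\paragraph{Rules and Interpretations}
We largely follow \cite{BCKRT21}. An \emph{interpretation} is a set of facts over \emph{nulls}, and any object may serve as a null. A \emph{database} is a finite interpretation. For a set $\psi$ of atoms over nulls and variables, a \emph{match} of $\psi$ in $\I$ is a substitution $\theta$ of its variables with $\theta(\psi)\subseteq\I$. We call $\J\subseteq\I$ a \emph{retract} of $\I$ if some homomorphism $\I\to\J$ fixes all nulls of $\J$.

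A \emph{rule} has the form $\varphi[\vec x,\vec y]\to\exists\vec z.\,\psi[\vec x,\vec z]$, where the \emph{body} $\varphi$ and the \emph{head} $\psi$ are conjunctions of atoms over variables. The \emph{frontier} $\vec x$ occurs in both. The body may be empty. A \emph{Datalog rule} has no existential variables. Rule sets are finite, and the \emph{head size} of a rule set is the largest number of atoms in one of its heads. Logarithms are to base $2$.

\paragraph{The Chase}
A \emph{trigger} $\tau$ on $\I$ consists of a rule and a match of its body in $\I$. We write $\head(\tau)$ for the head with the frontier replaced by its values. The trigger is \emph{applicable} if $\head(\tau)$ has no match in $\I$. Applying it adds $\head(\tau)$ with fresh nulls in place of the existential variables.

A \emph{derivation} is a sequence of applications of applicable triggers. It is \emph{Datalog-first} if other rules are applied only when no Datalog rule has an applicable trigger. A \emph{standard chase sequence} is a fair derivation, that is, one in which no trigger stays applicable forever. Every finite derivation extends to a standard chase sequence.

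The \emph{Skolem chase} replaces each existential variable by a function term over the frontier. We set $\Sk^0(\Sigma,\I)=\I$ and obtain $\Sk^{t+1}(\Sigma,\I)$ by adding the Skolemised heads of all triggers on $\Sk^t(\Sigma,\I)$. The union $\Sk(\Sigma,\I)$ is a model of $\Sigma$ that maps homomorphically into every model of $\Sigma$ containing $\I$.

A round of the \emph{core chase} applies all applicable triggers in parallel and takes the core of the result. The process stops when it reaches a model. After $t$ rounds, its interpretation is homomorphically equivalent to $\Sk^t(\Sigma,\D)$.

\paragraph{Queries and Chase Length}
We fix the schema $\Sch=\{\p E,\p{Src},\p{Tgt}\}$, where $\p E$ is binary and the other predicates are unary. Walks and cycles refer to the directed graph $\p E$, and the length of a walk is its number of edges. A rule set $\Sigma$ \emph{expresses} a class of databases over $\Sch$ if the class consists of exactly those $\D$ with $\Sigma,\D\models\Goal$, where $\Goal$ is a nullary predicate.

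\begin{definition}
The \emph{Dawar--Kreutzer query} $\Qry$ contains the databases over $\Sch$ that have a cycle, or a walk of length $2^{2^{j^2}}$, for some $j\ge0$, from a null in $\p{Src}$ to a null in $\p{Tgt}$.
\end{definition}

\begin{definition}
For a rule set $\Sigma$, let $\len_\Sigma(n)\in\mathbb N\cup\{\infty\}$ be the supremum of the lengths of standard chase sequences for $\Sigma$ on databases over $\Sch$ with at most $n$ nulls.
\end{definition}

Equivalently, the supremum ranges over all finite derivations. Every step adds a fact, so for fixed $\Sigma$ the length of a derivation is polynomial in the number of nulls in its result.

\paragraph{Arithmetic in Datalog}
A \emph{successor structure} consists of the facts $\p{Zero}(0)$ and $\p{Next}(i,i+1)$ over a non-empty initial segment of $\mathbb N$. We use the following form of the classical simulation of Turing machines in Datalog \cite{DEGV01}.

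\begin{fact}\label{fact:arith}
Let $X\subseteq\mathbb N^k$ be decidable in polynomial time for numbers given in unary. There is a set of Datalog rules that, on every successor structure, derives $\p X(\vec a)$ for exactly those $\vec a\in X$ whose entries belong to the structure.
\end{fact}

Time points and tape positions are represented by tuples over $\{0,\dots,\max\vec a\}$, and the all-zero input is treated by a separate rule. The auxiliary predicates of such programs are always fresh.

\section{On the Efficiency of the Datalog-First Chase}\label{sec:df}

We first show that $\Qry$ is easy when the order of rule applications is under control. The claim about the Datalog-first chase is essentially due to \cite{KMR19}. We give a proof because Section~\ref{sec:upper} reuses the rules.

\begin{theorem}\label{thm:df}
Some rule set $\Sigma_{\mathrm{df}}$ expresses $\Qry$ and has the following properties on databases over $\Sch$ with $n\ge1$ nulls. Every Datalog-first derivation has polynomial length and creates at most $1+\log n$ nulls. The core chase takes polynomially many rounds, on interpretations of polynomial size.
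\end{theorem}

\begin{figure}[t]
\begin{align}
&\to\exists c.\,\p{Zero}(c)\label{r:zero}\\
\p{Zero}(c)\wedge\p E(x,y)&\to\p{Pow}(c,x,y)\label{r:pow0}\\
\p{Pow}(c,x,y)\wedge\p{Pow}(c,y,z)\wedge\p{Next}(c,c')&\to\p{Pow}(c',x,z)\label{r:pow}\\
\p{Exp}(c)\wedge\p{Pow}(c,x,y)\wedge\p{Src}(x)\wedge\p{Tgt}(y)&\to\Goal\label{r:goal}\\
\p E(x,y)&\to\p R(x,x)\wedge\p R(x,y)\wedge\p R(y,y)\label{r:r0}\\
\p R(x,y)\wedge\p R(y,z)&\to\p R(x,z)\\
\p E(x,y)\wedge\p R(y,x)&\to\Goal\label{r:cycle}
\end{align}
\caption{The rule set $\Sigma_0$ consists of these rules and the rules of Fact~\ref{fact:arith} for $\p{Exp}=\{2^{j^2}\mid j\ge0\}$.}\label{fig:base}
\end{figure}

The rule set $\Sigma_0$ in Figure~\ref{fig:base} evaluates $\Qry$ when it is supplied with a sufficiently long successor structure. We call the nulls of this structure \emph{levels} and identify them with numbers.

\begin{lemma}\label{lem:base}
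Let $\Sigma\supseteq\Sigma_0$, and suppose that the following hold in $\Sk(\Sigma,\D)$ for every acyclic database $\D$ over $\Sch$.
\begin{enumerate}
\item The rules of $\Sigma\setminus\Sigma_0$ derive no facts over $\Sch$ or over predicates of $\Sigma_0$, except for $\p{Next}$.
\item The facts for $\p{Zero}$ and $\p{Next}$ form a successor structure that contains every $c$ for which $\D$ has a walk of length $2^c$.
\end{enumerate}
Then $\Sigma$ expresses $\Qry$.
\end{lemma}
\begin{proof}
If $\D$ has a cycle, rules \eqref{r:r0}--\eqref{r:cycle} derive $\Goal$. Otherwise, rule \eqref{r:cycle} never applies. For each level $c$, the fact $\p{Pow}(c,x,y)$ is derived iff there is a walk of length $2^c$ from $x$ to $y$. Hence rule \eqref{r:goal} derives $\Goal$ iff $\D\in\Qry$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:df}]
Let $\Sigma_{\mathrm{df}}$ extend $\Sigma_0$ with the rules
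\begin{align}
\p{Pow}(c,x,y)\wedge\p{Pow}(c,y,z)&\to\exists c'.\,\p{Next}(c,c'),\label{r:next}\\
\p E(x,y)\wedge\p R(y,x)\wedge\p{Zero}(c)&\to\p{Next}(c,c).\label{r:loop}
\end{align}
By Lemma~\ref{lem:base}, it expresses $\Qry$. In any derivation, rule \eqref{r:next} is applied at most once per level. On an acyclic database, a level $c\ge1$ is created only if there is a walk of length $2^c$, so $c\le\log n$. On a cyclic database, a Datalog-first derivation applies \eqref{r:loop} to level $0$ before it may use \eqref{r:next}. It therefore creates only one null.

Let $\M$ be the result of a fair Datalog-first derivation, and let $t$ be its length. Up to the names of nulls, $\M\subseteq\Sk^t(\Sigma_{\mathrm{df}},\D)$. Since $\M$ is a model, there is also a homomorphism in the other direction. The two interpretations thus have the same core, which is a model because it is a retract of $\M$. So the core chase stops within $t$ rounds. Finally, $\Sk^i(\Sigma_{\mathrm{df}},\D)$ has at most $i$ levels, and hence has polynomial size for $i\le t$.
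\end{proof}

\section{Bounding All Chase Sequences}\label{sec:upper}

A standard chase sequence can postpone the detection of a cycle and apply rule \eqref{r:next} as often as it likes. We now design rules under which every long derivation has to expose a cycle.

\begin{theorem}\label{thm:upper}
For every $r\ge1$, there is a rule set $\Sigma$ of head size at most $2r+2$ that expresses $\Qry$ and satisfies $\len_\Sigma(n)\le n^{O((\log n)^{1/r})}$.
\end{theorem}

The proof has two parts. We first give a transformation that stops the creation of nulls as soon as a fixed conjunction $\kappa$ has a match. We then give rules that cannot create many nulls without producing such a match.

\paragraph{An Immediate Brake}
The emergency brake of \cite{BCKRT21} takes effect after further rule applications, which a fair sequence may delay. We avoid the delay by placing the condition $\kappa$ in the rule heads.

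Let $\Sigma$ be a rule set with at most one existential variable per rule, and suppose that it contains a rule $\kappa[\vec u]\to\Goal$. Write $f_\rho$ for the Skolem function of a rule $\rho$. A set $\I\subseteq\Sk(\Sigma,\D)$ is \emph{grounded} if its facts can be listed so that each belongs to $\D$ or to the Skolemised head of a trigger whose body facts are listed earlier. It is \emph{safe} if it is grounded and $\kappa$ has no match in it.

A set $\I$ \emph{requests} the term $f_\rho(\vec a)$ if the body of $\rho$ has a match in $\I$ that maps the frontier to $\vec a$. Let $\req(n)$ be the supremum of the number of terms requested by a safe set, over all databases over $\Sch$ with at most $n$ nulls.

\begin{lemma}\label{lem:brake}
There is a rule set $\Sigma'$ of head size at most $|\kappa|+1$ that expresses the same query as $\Sigma$ and satisfies $\len_{\Sigma'}(n)\le(n+\req(n)+2)^{O(1)}$.
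\end{lemma}
\begin{proof}
For each predicate $\p P$ of $\Sigma$ or $\Sch$, take a fresh predicate $\hat{\p P}$ with one more argument. Let $\hat\varphi_v$ be obtained from $\varphi$ by replacing each atom $\p P(\vec x)$ with $\hat{\p P}(v,\vec x)$. The set $\Sigma'$ contains the rules
\begin{align}
&\to\exists v.\,\p{Brake}(v),\label{b:init}\\
\p{Brake}(v)\wedge\p P(\vec x)&\to\hat{\p P}(v,\vec x)\qquad\text{for }\p P\in\Sch,\\
\p{Brake}(v)\wedge\widehat{\Goal}(v)&\to\Goal.
\end{align}
For each Datalog rule $\varphi\to\psi$ of $\Sigma$ and each atom $\alpha$ of $\psi$, it contains $\p{Brake}(v)\wedge\hat\varphi_v\to\hat\alpha_v$. For each other rule $\rho\colon\varphi[\vec x,\vec y]\to\exists z.\,\psi[\vec x,z]$ and each atom $\alpha$ of $\psi$, it contains
\begin{align}
\p{Brake}(v)\wedge\hat\varphi_v&\to\p F_\rho(\vec x,v),\label{b:ask}\\
\p{Brake}(v)\wedge\p F_\rho(\vec x,v)&\to\exists z,\vec u.\,\p F_\rho(\vec x,z)\wedge\hat\kappa_z[\vec u],\label{b:make}\\
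\p{Brake}(v)\wedge\p F_\rho(\vec x,z)\wedge\hat\kappa_z[\vec u]&\to\hat\alpha_v,\label{b:use}
\end{align}
where $\p{Brake}$ and $\p F_\rho$ are fresh predicates and the variables $v,\vec u$ do not occur in $\rho$.

Consider a derivation from $\D$. Its first step applies \eqref{b:init} and creates the only null $o$ in $\p{Brake}$. Let $\I_t$ be the set of all $\p P(\vec a)$ such that $\hat{\p P}(o,\vec a)$ is present after $t$ steps. Rule \eqref{b:make} is applied at most once for each $\rho$ and $\vec a$, and we name the null it creates for $z$ by $f_\rho(\vec a)$. This term is requested by the current $\I_t$, since $\p F_\rho(\vec a,o)$ must have been derived by \eqref{b:ask}.

As long as $\kappa$ has no match in $\I_t$, rule \eqref{b:use} cannot be used with $z=o$. By induction, $\I_t$ is therefore a grounded subset of $\Sk(\Sigma,\D)$ up to and including the first step at which $\kappa$ has a match. From then on, the head of \eqref{b:make} is always satisfied by $z=o$, so no more nulls are created. Hence \eqref{b:make} is applied at most $\req(n)$ times, which gives the bound on the length.

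In any model of $\Sigma'$ and $\D$, the hatted facts whose first argument is a fixed null in $\p{Brake}$ form a model of $\Sigma$ and $\D$. So $\Sigma,\D\models\Goal$ implies $\Sigma',\D\models\Goal$. Conversely, if $\Sigma,\D\not\models\Goal$, then $\kappa$ has no match in $\Sk(\Sigma,\D)$. All sets $\I_t$ are then contained in $\Sk(\Sigma,\D)$, and no chase sequence for $\Sigma'$ derives $\Goal$.
\end{proof}

\paragraph{Shortcuts}
Fix $r\ge1$. We will create level $e+1$ only after a walk of length $2^e$ has been certified by repeated bisection. The certificate is a binary tree of depth $e$ whose nodes are intervals of the walk. If the walk repeats a vertex, the certificate should contain a \emph{short} cycle of $\p R$-facts. Linking each interval to all its ancestors would achieve this, but would require nulls that store $e$ intervals. We store only $O(e^{1/r})$ of them.

For a level $e$, let $d_e$ be the least integer $d\ge2$ with $d^r>e$. For $1\le t\le e$, let $p_e(t)$ be obtained from $t$ by decrementing its lowest non-zero digit in base $d_e$. For $0\le t\le e$, let $O_e(t)=\{t,p_e(t),p_e(p_e(t)),\dots,0\}$. This set has at most $rd_e$ non-zero members.

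\begin{lemma}\label{lem:hops}
Let $1\le s\le t\le e$. Then $p_e(t)\in O_e(t-1)$. Moreover, there is a sequence $t=t_0>\dots>t_q=s$ with $q\le r$ and $t_{i+1}\in O_e(t_i-1)$ for all $i<q$.
\end{lemma}
\begin{proof}
Write $d=d_e$. Repeated decrementing clears the digits of a number from the lowest one upwards. Hence $y\in O_e(x)$ whenever $y\le x$ and, for some $i$, we have $d^i\mid y$ and $\lfloor y/d^{i+1}\rfloor=\lfloor x/d^{i+1}\rfloor$. The first claim follows by taking for $i$ the position of the lowest non-zero digit of $t$.

For the second claim, assume $s<t$ and put $s_i=d^i\lceil s/d^i\rceil$. Then $s=s_0\le s_1\le\dots\le s_r=d^r$. If $s_i<x\le s_{i+1}$ and $x\le e$, then both $s_i$ and $x-1$ lie between $s_{i+1}-d^{i+1}$ and $s_{i+1}-1$, so $s_i\in O_e(x-1)$. Let $i\le r-1$ be maximal with $s_i<t$. The sequence $t,s_i,\dots,s_0$, with repetitions removed, is as required.
\end{proof}

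\paragraph{Certificates}
Let $\kappa_r$ be the conjunction
\[
\p E(u_0,u_1)\wedge\p R(u_1,u_2)\wedge\dots\wedge\p R(u_{2r-1},u_{2r})\wedge\p R(u_{2r},u_0),
\]
which has $2r$ atoms for $\p R$. Figure~\ref{fig:cert} defines the rule set $\Sigma_r$.

\begin{figure}[t]
\begin{align}
\p{Zero}(c)\wedge\p{Lev}(e)&\to\p{Cell}(e,c,e)\label{c:empty}\\
\p{Cell}(e,s,\mu)\wedge\p{Pop}(e,t,s)\wedge\p R(x,x)\wedge\p R(y,y)&\to\exists\nu.\,\p{Cell}(e,t,\nu)\wedge\p{Push}(\mu,x,y,\nu)\label{c:push}\\
\p{Cell}(e,t,\mu)&\to\p{Sub}(\mu,\mu)\\
\p{Sub}(\mu',\mu)\wedge\p{Push}(\mu,x,y,\nu)&\to\p{Sub}(\mu',\nu)\\
\p{Lev}(e)\wedge\p R(x,x)\wedge\p R(y,y)&\to\p{In}(e,x,y)\label{c:in0}\\
\p{In}(\mu,x,y)\wedge\p{Push}(\mu,x',y',\nu)\wedge\p R(x',x)\wedge\p R(y,y')&\to\p{In}(\nu,x,y)\label{c:in}\\
\p{Cell}(e,s,\mu)\wedge\p{In}(\mu,x,y)\wedge\p{Next}(s,t)\wedge{}\quad&\notag\\
\p{Sub}(\mu',\mu)\wedge\p{Push}(\mu',x,y,\nu)\wedge\p{Cell}(e,t,\nu)&\to\p{Step}(\mu,x,y,\nu)\label{c:step}\\
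\p{Cell}(e,e,\nu)\wedge\p E(x,y)&\to\p{Good}(\nu,x,y)\label{c:leaf}\\
\p{Step}(\mu,x,z,\nu)\wedge\p{Good}(\nu,x,z)\wedge{}\quad&\notag\\
\p{Step}(\mu,z,y,\nu')\wedge\p{Good}(\nu',z,y)&\to\p{Good}(\mu,x,y)\label{c:node}\\
\p{Lev}(e)\wedge\p{Good}(e,x,y)&\to\exists e'.\,\p{Next}(e,e')\label{c:next}\\
\kappa_r&\to\Goal\label{c:goal}
\end{align}
\caption{The rule set $\Sigma_r$ consists of $\Sigma_0$, these rules, and the rules of Fact~\ref{fact:arith} for $\p{Lev}=\mathbb N$ and $\p{Pop}=\{(e,t,p_e(t))\mid1\le t\le e\}$.}\label{fig:cert}
\end{figure}

In $\Sk(\Sigma_r,\D)$, the levels form a successor structure. We call $\nu$ a \emph{stack of type $(e,t)$} if $\p{Cell}(e,t,\nu)$ holds. Each stack has exactly one type. Level $e$ also serves as the empty stack of type $(e,0)$.

Rule \eqref{c:push} builds a stack of type $(e,t)$ by pushing a pair of database nulls, called an \emph{interval}, onto a stack of type $(e,p_e(t))$. A stack of type $(e,t)$ thus stores one interval for each non-zero member of $O_e(t)$. There are at most $n^{2rd_e}$ stacks of this type. The fact $\p{Sub}(\mu',\mu)$ says that $\mu'$ is obtained from $\mu$ by popping zero or more intervals.

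\begin{lemma}\label{lem:correct}
$\Sigma_r$ expresses $\Qry$.
\end{lemma}
\begin{proof}
We check the conditions of Lemma~\ref{lem:base}. Rule \eqref{c:goal} does not apply on acyclic databases. It therefore suffices to show that level $e+1$ exists whenever level $e$ exists and $\D$ has a walk of length $2^e$.

Bisect this walk repeatedly to obtain a complete binary tree of depth $e$, and label each node by the endpoints of its subwalk. To a node of depth $t$, assign the stack of type $(e,t)$ that stores, for each non-zero $s\in O_e(t)$, the label of its ancestor of depth $s$. Here and below, a node counts as its own ancestor.

Since $p_e(t)\in O_e(t-1)$, the stack of a child arises from that of its parent by popping and then pushing once. All $\p R$-facts required by \eqref{c:in0} and \eqref{c:in} hold, because the subwalks are nested. So \eqref{c:step} applies along every edge of the tree. Rules \eqref{c:leaf} and \eqref{c:node} derive $\p{Good}$ from the leaves to the root, and \eqref{c:next} creates level $e+1$.
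\end{proof}

\begin{lemma}\label{lem:safe}
Let $\D$ have $n$ nulls, and let $\I\subseteq\Sk(\Sigma_r,\D)$ be safe with respect to $\kappa_r$. If $\p{Good}(e,x,y)\in\I$ for a level $e$, then $2^e\le n$.
\end{lemma}
\begin{proof}
Since $\I$ is grounded, we can unfold the uses of \eqref{c:node} and \eqref{c:leaf} that derive this fact within $\I$. Each use of \eqref{c:step} leads from type $(e,s)$ to type $(e,s+1)$, and \eqref{c:leaf} requires type $(e,e)$. The result is thus a complete binary tree of depth $e$. A node $w$ of depth $t$ carries a fact $\p{Good}(\nu_w,x_w,y_w)$, where $\nu_w$ has type $(e,t)$. By induction on $t$, the stack $\nu_w$ stores the intervals of the ancestors of $w$ whose depths are the non-zero members of $O_e(t)$.

If $w$ has depth $t\ge1$ and parent $w'$, then $\p{In}(\nu_{w'},x_w,y_w)\in\I$. Unfolding \eqref{c:in} and \eqref{c:in0} shows that $\I$ contains $\p R(y_w,y_w)$. It also shows that $\I$ contains $\p R(x_a,x_w)$ and $\p R(y_w,y_a)$ for each ancestor $a$ of $w$ whose depth is a non-zero member of $O_e(t-1)$. By Lemma~\ref{lem:hops}, for every leaf $u$ and every ancestor $w$ of $u$ other than the root, $\I$ contains $\p R$-walks of length at most $r$ from $y_u$ to $y_w$ and from $x_w$ to $x_u$.

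Now let $u$ be a leaf to the left of a leaf $u'$. Let $w$ and $w'$ be the left and right child of their lowest common ancestor, so that $y_w=x_{w'}$. Then $\I$ contains $\p E(x_u,y_u)$ and an $\p R$-walk of length at most $2r$ from $y_u$ to $x_{u'}$. The loop at $y_u$ pads this walk to length exactly $2r$. As $\kappa_r$ has no match in $\I$, we get $x_u\ne x_{u'}$. The $2^e$ leaves therefore give distinct nulls of $\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:safe}, a safe set contains and requests only levels $e\le1+\log n$. Every other term it requests is a stack of type $(e,t)$ with $t\le e$ for such a level $e$. Since $d_e\le e^{1/r}+2$, we obtain $\req(n)\le n^{O((\log n)^{1/r})}$. Now apply Lemma~\ref{lem:brake} to $\Sigma_r$ and $\kappa_r$, and use Lemma~\ref{lem:correct}.
\end{proof}

\section{Limitations of the Standard Chase}\label{sec:lower}

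We now show that no choice of rules improves on Theorem~\ref{thm:upper} by more than a constant factor in the exponent of $\log n$.

\begin{theorem}\label{thm:lower}
If a rule set $\Sigma$ of head size $h$ expresses $\Qry$, then $\len_\Sigma(n)\ge n^{\Omega((\log n)^{1/(h+2)})}$.
\end{theorem}

The hidden constant depends on $\Sigma$. We make no assumption on termination, on arities, or on which predicates occur in heads.

To prove the theorem, we build a small finite structure that locally resembles the rational order (Lemma~\ref{lem:order}). We then show that a derivation over this structure can imitate a symmetric derivation over $\Rat$ (Lemmas~\ref{lem:transfer}--\ref{lem:step}). Finally, we choose an acyclic interpretation over $\Rat$ from which $\Goal$ follows only after very many rounds. The imitation either lasts that long or creates nulls that depend on many points, and both cases give a long derivation.

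\paragraph{Finite Approximations of the Rational Order}

\begin{definition}
Let $K,g\ge2$. A \emph{$(K,g)$-order} is a finite set $V$ with a family of tuples of distinct points, called \emph{chains}. The family contains the empty tuple, is closed under subtuples, and satisfies:
\begin{enumerate}
\item[(L1)] Every chain of length less than $K$ can be extended to a chain by inserting a point at any prescribed position.
\item[(L2)] For any $g$ chains, there is an injection from the set of their points to $\Rat$ that is increasing along each of them.
\end{enumerate}
\end{definition}

By (L2), a chain is determined by its set of points, and we identify the two.

\begin{lemma}\label{lem:order}
Let $g\ge2$, let $K$ be sufficiently large, and put $m=2^{K^{g+1}}$. There is a $(K,g)$-order with at most $m^2$ points that has at least $m^s$ chains of length $s$ for every $s\le K$.
\end{lemma}
\begin{proof}
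We first build an infinite set $W$ with chains, starting from the empty chain. In each of $\omega$ stages, consider every existing chain $c$ of length less than $K$ and every position in $c$. Add a fresh point $v$, whose \emph{parents} are the points of $c$. Declare the tuple obtained by inserting $v$ at that position, and all its subtuples, to be chains.

Then $W$ satisfies (L1). Write $u\prec v$ if $u$ precedes $v$ in some chain. By induction on the stages, all chains agree on the order of their common points, and $u\prec v$ implies that one of $u,v$ is a parent of the other. The parents of each point form a chain.

A point has fewer than $K^g$ ancestors at distances $1,\dots,g$. So we can colour $W$ greedily with $K^g$ colours such that each point differs in colour from all these ancestors. Let $\view_0(v)$ be the colour of $v$. Let $\view_{q+1}(v)$ consist of the colour of $v$, the list of the values $\view_q(u)$ for its parents $u$ in the order $\prec$, and the position of $v$ among its parents.

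Write $u\sim_qv$ if $\view_q(u)=\view_q(v)$. If $v\sim_{q+1}v'$, then $v\sim_qv'$. Moreover, for each parent $u$ of $v$ there is then a parent $u'\sim_qu$ of $v'$ that lies on the same side of $v'$ as $u$ does of $v$.

\smallskip
\noindent\emph{Claim.} For $1\le\ell\le q\le g$, there are no pairs $u_i\prec v_i$ $(i\in\mathbb Z_\ell)$ with $v_i\sim_qu_{i+1}$ for all $i$.
\smallskip

We use induction on $\ell$. Suppose first that $u_i$ is a parent of $v_i$ for every $i$. Starting from $u_\ell$ and passing to parents, we find for $i=1,\dots,\ell$ an ancestor $w_i$ of $v_\ell$ at distance $i$ with $w_i\sim_{q-i+1}u_{\ell-i+1}$. Then $w_\ell$ has the colour of $u_1$, which is the colour of $v_\ell$. This contradicts the choice of colouring. The case where $v_i$ is a parent of $u_i$ for every $i$ is symmetric.

Otherwise $\ell\ge2$, and there is an $i$ such that $u_i$ is a parent of $v_i$ and $v_{i+1}$ is a parent of $u_{i+1}$. Since $v_i\sim_qu_{i+1}$, the point $v_i$ has a parent $w$ with $v_i\prec w$ and $w\sim_{q-1}v_{i+1}$. Both $u_i$ and $w$ are parents of $v_i$, on opposite sides of it, so $u_i\prec w$. Replacing pairs $i$ and $i+1$ by $(u_i,w)$ gives a counterexample for $\ell-1$ and $q-1$. This proves the claim.

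Let $V=\view_g(W)\times\{1,\dots,m\}$. Its chains are the tuples whose first components are the image of a chain of $W$ under $\view_g$. They have distinct points by the claim for $\ell=1$. Property (L1) is inherited from $W$, and the free choice of second components gives $m^s$ chains of length $s$.

For (L2), take $g$ chains and draw an arc from $u$ to $v$ whenever $u$ precedes $v$ in one of them. A shortest cycle uses at most one arc from each chain. Indeed, if it used arcs $(u,u')$ and $(v,v')$ from one chain in which $u$ precedes $v$, then the arc $(u,v')$ would shorten it. A shortest cycle thus has length at most $g$, which the claim excludes. So the arcs are acyclic and extend to a linear order.

Finally, a value of $\view_g$ is an ordered tree with at most $K^g$ nodes. Each node is described by a colour, a number of children, and a position. There are at most $(K^{g+2}+1)^{K^g}$ such trees, which is at most $m$ for large $K$.
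\end{proof}

\paragraph{Invariant Interpretations}
We now use nulls of the form $f(c)$, where $f$ is a \emph{symbol} with a \emph{rank} and $c$ is a finite subset of $\Rat$ whose size is this rank. The \emph{support} of $f(c)$ is $c$. The support $\supp(X)$ of an atom, a set of atoms, or a trigger is the union of the supports of the nulls that it mentions.

Automorphisms of $(\Rat,<)$ act on nulls through their supports. An interpretation is \emph{invariant} if it uses finitely many symbols and predicates and is closed under all automorphisms. Recall that every increasing map from a finite subset of $\Rat$ to $\Rat$ extends to an automorphism.

Let $V$ be a $(K,g)$-order. An \emph{embedding} of a finite set $c\subseteq\Rat$ is a map $e\colon c\to V$ that sends the increasing enumeration of $c$ to a chain. By (L1), it extends to an embedding of any superset of $c$ of size at most $K$. Embeddings act on nulls, atoms, and triggers in the obvious way. For an invariant interpretation $\J$, we define the database
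\[
\J^V=\{e(\alpha)\mid\alpha\in\J,\ e\text{ is an embedding of }\supp(\alpha)\}.
\]

\begin{lemma}\label{lem:transfer}
Let $\J$ be invariant, and let $\psi$ be a set of at most $g-1$ atoms over nulls of $\J$ and variables. Let $e$ be an embedding of a set $c\supseteq\supp(\psi)$.
\begin{enumerate}
\item If $\psi$ has a match $\theta$ in $\J$ with $|c\cup\supp(\theta(\psi))|\le K$, then $e(\psi)$ has a match in $\J^V$.
\item Let $\theta$ be a match of $e(\psi)$ in $\J^V$. There is an injection $\iota$ into $\Rat$, defined on $e(c)$ and on the support of $\theta(e(\psi))$, such that $\iota\circ e$ is the identity on $c$ and $\iota\circ\theta$ is a match of $\psi$ in $\J$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), extend $e$ to $c\cup\supp(\theta(\psi))$ and compose it with $\theta$.

For (2), the set $e(c)$ and the supports of the facts in $\theta(e(\psi))$ are at most $g$ chains. Let $\iota$ be given by (L2). After composing it with an automorphism, we may assume that $\iota\circ e$ is the identity on $c$. Each fact in $\theta(e(\psi))$ has the form $e'(\alpha)$ with $\alpha\in\J$. The map $\iota\circ e'$ is increasing on $\supp(\alpha)$, so $\iota(e'(\alpha))\in\J$ by invariance.
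\end{proof}

\paragraph{Irredundant Extensions}
We would like to apply all symmetric copies of a trigger. In the standard chase, however, applying some copies may make others inapplicable. We therefore isolate the parts of the head that have to be created in any case.

A \emph{piece} over an invariant interpretation $\J$ is a non-empty finite set of atoms over nulls of $\J$ and variables that is connected through shared variables. In particular, a single atom is a piece.

Let $F$ be a finite set of pieces. For each $\pi\in F$ and each variable $z$ of $\pi$, take a new symbol $f_{\pi,z}$ of rank $|\supp(\pi)|$. For a set $c\subseteq\Rat$ of this size, the \emph{copy} $\pi[c]$ is obtained from $\pi$ by mapping $\supp(\pi)$ increasingly onto $c$ and replacing each variable $z$ with $f_{\pi,z}(c)$. Let $\J+F$ be the union of $\J$ and all copies of all pieces in $F$. It is invariant, and different copies share no new nulls.

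Copies $\pi[c]$ for chains $c$ of $V$ are defined in the same way. The database $(\J+F)^V$ is the union of $\J^V$ and all these copies.

\begin{lemma}\label{lem:pieces}
For every trigger $\tau$ on an invariant interpretation $\J$, there is a finite set $F$ of pieces such that:
\begin{enumerate}
\item[(F1)] $\head(\tau)$ has a match in $\J+F$.
\item[(F2)] Every $\pi\in F$ is a subset of $\head(\gamma(\tau))$ for some automorphism $\gamma$.
\item[(F3)] Every match of a piece $\pi\in F$ in $\J+F$ maps $\pi$ onto $\pi[\supp(\pi)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=|\head(\tau)|$. The connected components of $\head(\tau)$ satisfy (F1) and (F2). Among all sets satisfying these two conditions, choose $F$ to minimise $\sum_{\pi\in F}(a+1)^{|\pi|}$. Suppose that a match $\theta$ of some $\pi\in F$ violates (F3). Then $\pi$ has a variable, so each of its atoms contains one, and the copies of $\pi$ are pairwise disjoint.

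We claim that $\theta(\pi)$ contains no complete copy $\pi[c]$. Otherwise $\theta(\pi)=\pi[c]$, since $|\theta(\pi)|\le|\pi|=|\pi[c]|$. The nulls of $\pi$ occur in $\theta(\pi)$, so $\supp(\pi)\subseteq c$. These two sets have the same size and are therefore equal. But then $\theta$ does not violate (F3).

Intersect $\theta(\pi)$ with each copy of $\pi$. In each intersection, turn the nulls $f_{\pi,z}(c)$ back into the variables $z$, and split the result into connected components. Altogether this gives at most $a$ pieces. Each is smaller than $\pi$ and satisfies (F2). Let $F'$ be obtained from $F$ by replacing $\pi$ with these pieces.

The piece $\pi$ has a match in $\J+F'$. To obtain it from $\theta$, redirect each value $f_{\pi,z}(c)$ to the corresponding new null in the copy of its component. By invariance, every copy of $\pi$ can likewise be mapped into $\J+F'$ by a map that fixes the nulls of $\J$. These maps combine to a homomorphism $\J+F\to\J+F'$ that fixes $\J$. So $F'$ satisfies (F1) and (F2) and has a smaller sum, a contradiction.
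\end{proof}

\paragraph{Simulating the Symmetric Chase}
Fix a rule set $\Sigma$ of head size $h$. Let $b\ge2$ bound both the number of atoms and the number of variables in each of its rules. Let $k\ge1$, put $K=b(b+1)k$, and let $V$ be a $(K,h+1)$-order.

\begin{lemma}\label{lem:step}
Let $\J$ be invariant with symbols of rank at most $k$, and let $\J^V$ be a retract of a database $\I$. Let $\tau$ be a trigger that is applicable to $\J$, let $F$ be given by Lemma~\ref{lem:pieces}, and put $\J'=\J+F$. Then the symbols of $\J'$ have rank at most $bk$. Moreover, some non-empty derivation from $\I$ leads to a database $\I'$ that has $(\J')^V$ as a retract, up to a renaming of the nulls outside $\J^V$.
\end{lemma}
\begin{proof}
We have $|\supp(\tau)|\le bk$, so (F2) gives the bound on the ranks. For every embedding $e$ of $\supp(\tau)$, the image $e(\tau)$ is a trigger on $\J^V\subseteq\I$. Go through these finitely many triggers in any order, and apply each one that is applicable when its turn comes. Let $\I'$ be the result. The heads of all these triggers have a match in $\I'$.

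The first trigger is applicable. Otherwise, the retraction would give a match of its head in $\J^V$, and Lemma~\ref{lem:transfer}(2) would give a match of $\head(\tau)$ in $\J$. So the derivation is non-empty.

We construct two homomorphisms that fix $\J^V$. By (F1), $\head(\tau)$ has a match in $\J'$. Together with $\supp(\tau)$, this match involves at most $bk+b\cdot bk=K$ rationals. By Lemma~\ref{lem:transfer}(1), the head of each $e(\tau)$ has a match in $(\J')^V$. Using these matches for the fresh nulls, we extend the retraction of $\I$ to a homomorphism $p\colon\I'\to(\J')^V$.

For the other direction, consider a copy $\pi[c]$, where $\pi\in F$ and $c$ is a chain of $V$. Let $e$ be the embedding of $\supp(\pi)$ onto $c$. By (F2), $\pi\subseteq\head(\gamma(\tau))$ for some $\gamma$. Extend $e$ to $\supp(\gamma(\tau))$. Then $e(\gamma(\tau))$ is one of the triggers that we processed, so $e(\pi)$ has a match in $\I'$. Since different copies share no new nulls, these matches combine to a homomorphism $q\colon(\J')^V\to\I'$.

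On the copy $\pi[c]$, the map $p\circ q$ gives a match $\theta$ of $e(\pi)$ in $(\J')^V$. Apply Lemma~\ref{lem:transfer}(2) to $\J'$ and $\pi$, with $e$ restricted to $\supp(\pi)$. We obtain an injection $\iota$ such that $\iota\circ\theta$ is a match of $\pi$ in $\J'$. By (F3),
\[
\iota(\theta(e(\pi)))=\pi[\supp(\pi)]=\iota(\pi[c]).
\]
Since $\iota$ is injective, $p\circ q$ maps $\pi[c]$ onto itself.

This holds for all copies, and $p\circ q$ fixes $\J^V$. So $p\circ q$ is a surjective endomorphism of the finite structure $(\J')^V$, and hence an automorphism. The map $q'=q\circ(p\circ q)^{-1}$ fixes $\J^V$, and $p\circ q'$ is the identity. Identifying $(\J')^V$ with its image under $q'$ makes it a retract of $\I'$.
\end{proof}

Iterating Lemma~\ref{lem:step} gives a lower bound that is independent of any particular query.

\begin{proposition}\label{prop:general}
Suppose that $V$ has at least $m^s$ chains of length $s$ for every $s\le K$. Let $\B$ be invariant with symbols of rank at most $k$, and let $n$ be the number of nulls of $\B^V$. Assume that $\Goal\in\Sk(\Sigma,\B)$, but $\Goal\notin\Sk(\Sigma,\B')$ for every $\B'\subseteq\B$ with fewer than $N$ facts. Then some derivation from $\B^V$ has length at least
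\[
\min\bigl\{\log_bN,\ (m^{k+1}-n)/b\bigr\}.
\]
\end{proposition}
\begin{proof}
We construct invariant interpretations $\J_t$ and databases $\I_t$, starting from $\J_0=\B$ and $\I_0=\B^V$. We maintain three properties:
\begin{enumerate}
\item $\I_t$ is reached from $\B^V$ in at least $t$ steps;
\item $\J_t^V$ is a retract of $\I_t$;
\item $\J_t$ contains $\B$ and has a homomorphism to $\Sk^t(\Sigma,\B)$.
\end{enumerate}

Suppose that $b^t<N$ and that all symbols of $\J_t$ have rank at most $k$. By induction on $t$, every fact of $\Sk^t(\Sigma,\B)$ belongs to $\Sk(\Sigma,\B')$ for some $\B'\subseteq\B$ with at most $b^t$ facts. So $\Goal\notin\Sk^t(\Sigma,\B)$, and hence $\Goal\notin\J_t$. Every model of $\Sigma$ containing $\B$ contains $\Goal$. Thus $\J_t$ is not a model, and it has an applicable trigger $\tau$.

Lemma~\ref{lem:step} now gives $\J_{t+1}=\J_t+F$ and $\I_{t+1}$ with properties (1) and (2). By (F2), each copy added to $\J_t$ instantiates part of the head of a trigger on $\J_t$. The homomorphism in (3) maps this trigger to a trigger on $\Sk^t(\Sigma,\B)$, whose Skolemised head lies in $\Sk^{t+1}(\Sigma,\B)$. So the homomorphism extends to the copy, and (3) is preserved.

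The construction can stop for two reasons. If $b^t\ge N$, then the derivation has at least $\log_bN$ steps. Otherwise, $\J_t$ has a new symbol $f$ of some rank $s$ with $k<s\le bk$. In this case, $\J_t^V$ contains the null $f(c)$ for every chain $c$ of length $s$. So $\I_t$ has at least $m^{k+1}$ nulls, and each step has created at most $b$ of them.
\end{proof}

\paragraph{Proving Theorem~\ref{thm:lower}}
It remains to find small descriptions of interpretations that satisfy $\Qry$ only because of a very long walk. Write $N_j=2^{2^{j^2}}$.

\begin{lemma}\label{lem:hard}
For every $j\ge1$, there is an invariant interpretation $\B_j$ over $\Sch$ with two symbols of rank $0$, at most $27j^2$ symbols of rank $1$, and no others, such that some finite subset of $\B_j$ is in $\Qry$ but no subset with fewer than $N_j$ facts is.
\end{lemma}
\begin{proof}
Let $a\ge2$ be least with $3^{a-2}\ge j^2$, and put $M=3^a\le27j^2$. We first show that $N_i\not\equiv N_j\pmod M$ for $i<j$. For $\ell\ge1$, the multiplicative order of $2$ modulo $3^\ell$ is $2\cdot3^{\ell-1}$. A congruence would thus imply that $3^{a-1}$ divides $2^{j^2}-2^{i^2}$, and hence $2^{j^2-i^2}-1$. Then $2\cdot3^{a-2}$ would divide $j^2-i^2$. This is impossible, since $0<j^2-i^2\le3^{a-2}$.

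Take symbols $s$ and $t$ of rank $0$, and a symbol $v_i$ of rank $1$ for each $i\in\mathbb Z_M$. Let $\B_j$ consist of $\p{Src}(s)$, $\p{Tgt}(t)$, and the facts
\[
\p E(s,v_1(x)),\qquad\p E(v_i(x),v_{i+1}(y)),\qquad\p E(v_{N_j-1}(x),t)
\]
for all $i\in\mathbb Z_M$ and all rationals $x<y$. This interpretation is invariant and acyclic, and it has a walk of length $N_j$ from $s$ to $t$. Every walk from $s$ to $t$ has length congruent to $N_j$ modulo $M$. In a subset with fewer than $N_j$ facts, such a walk is shorter than $N_j$, so its length is none of the numbers $N_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k$ be large. Put $K=b(b+1)k$, $j=K^{h+2}$, and $m_k=2^j$. Let $V$ be the $(K,h+1)$-order of Lemma~\ref{lem:order}, for which $m=m_k$. The database $\B_j^V$ is over $\Sch$ and has at most $2+27j^2m_k^2\le m_k^3$ nulls.

Since $\Sigma$ expresses $\Qry$, Lemma~\ref{lem:hard} shows that Proposition~\ref{prop:general} applies to $\B_j$ with $N=N_j$. For large $k$, we have
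\[
\log_bN_j=m_k^{\,j}/\log b\ge m_k^k\qquad\text{and}\qquad(m_k^{k+1}-m_k^3)/b\ge m_k^k.
\]
Hence $\len_\Sigma(m_k^3)\ge m_k^k$.

Given a large $n$, let $k$ be maximal with $m_k^3\le n$. Then $\log n<3\log m_{k+1}\le3\cdot2^{h+2}\log m_k$. Thus $m_k=n^{\Omega(1)}$, and $\log m_k=(b(b+1)k)^{h+2}$ gives $k=\Omega((\log n)^{1/(h+2)})$. The theorem follows from $\len_\Sigma(n)\ge m_k^k$.
\end{proof}

\section{Discussion and Conclusion}

We have determined what it costs to express the Dawar--Kreutzer query independently of the order of rule applications. Theorems~\ref{thm:df} and~\ref{thm:lower} settle the conjecture of \cite{KMR19}, and show that the equally expressive chase variants of \cite{BCKRT21} are not equally efficient.

\begin{corollary}
There is a query that has a rule set with a polynomial Datalog-first chase and a polynomial core chase, but no rule set for which all standard chase sequences have polynomial length.
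\end{corollary}

The gap is larger when one counts nulls. The Datalog-first chase needs only $1+\log n$ of them. Since the length of a derivation is polynomial in its number of nulls, every rule set for $\Qry$ has standard chase sequences that create superpolynomially many. Also, Datalog rules create no nulls, so Theorem~\ref{thm:lower} gives a new proof that $\Qry$ is not expressible in Datalog. It does not use the pumping lemma of \cite{ACY95} on which the proof in \cite{DK08} rests.

Our upper and lower bounds together yield a speed-up theorem.

\begin{corollary}
Let $\Sigma$ express $\Qry$ and have head size $h$. Then some rule set $\Sigma'$ of head size at most $2h+8$ expresses $\Qry$ and satisfies $\len_{\Sigma'}(n)\le\len_\Sigma(n)^{o(1)}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:upper} with $r=h+3$, and compare the result with Theorem~\ref{thm:lower}.
\end{proof}

So no rule set for $\Qry$ is optimal, even up to a polynomial. Moreover, no normalisation to heads of bounded size can preserve both the expressed query and, up to a polynomial, the length of the standard chase. This complements known effects of normalisation on termination \cite{CLMT22}.

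Three questions remain open. First, our separation is superpolynomial but not exponential. Theorem~\ref{thm:upper} rules out an exponential gap for $\Qry$, but we do not know the largest gap over all queries. Second, our lower bound does not cover disjunctive rules. Third, we do not know whether any query outside Datalog has a rule set whose standard chase is polynomial for every order of rule applications.

\end{document}
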